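\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}
\newcommand{\fm}{\mathit{fmaj}}
\newcommand{\fd}{\mathit{fdes}}
\newcommand{\col}{\mathit{col}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\begin{center}
{\Large\bf Descent Monomials and Deformed Harmonics\\
for the Symmetric and Hyperoctahedral Groups}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study what happens to coinvariants when the power sums are deformed into
the Steenrod operators of Wood and Hivert--Thi\'ery. The diagonal coinvariants
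of $S_n$ keep their bigraded character, and hence their dimension
$(n+1)^{n-1}$. This proves a conjecture of Bergeron, Garsia and Wallach.
For the hyperoctahedral group $B_n$ in one set of variables, the flag descent
monomials remain a basis. In two sets of variables the dimension drops for
$B_{10}$. This disproves a conjecture of Bergeron, Borie and Thi\'ery.
\end{abstract}

\section{Introduction}

The generating function of the major index on $S_n$ is the Hilbert series of
the coinvariant algebra, the quotient of $\C[x_1,\dots,x_n]$ by the multiples
of the power sums. The descent basis of Garsia and Stanton \cite{GS} explains
this and records the descent number as well. Building on the flag major index
of \cite{AR}, Adin, Brenti and Roichman \cite{ABR} found the pair of statistics
$(\fd,\fm)$ that extends Carlitz's identity to $B_n$, and later a matching
basis \cite{ABR2}. With two sets of variables, Haiman \cite{H2} proved that
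the coinvariant algebra of $S_n$ has dimension $(n+1)^{n-1}$.

In all of these results one divides by an ideal. In his work on the hit
problem for the Steenrod algebra, Wood \cite{W1,W2} in effect replaced the power
sums by the operators $\sum_i x_i^k(1+x_i\partial_{x_i})$, whose images do not
span an ideal. He conjectured that the quotient is still the graded regular
representation. Hivert and Thi\'ery \cite{HT} made the same conjecture for
\[ \sum_i x_i^k\,(1+\ka\, x_i\partial_{x_i}), \]
where $\ka$ is a parameter (called $q$ in the literature); see also \cite{DM}.
Bergeron, Garsia and Wallach \cite{BGW} extended the conjecture to two sets of
variables. Bergeron, Borie and Thi\'ery \cite{BBT} extended it to any number of
sets and to all the groups $G(m,p,n)$, including $B_n$. For generic $\ka$ the
dimension cannot exceed its value at $\ka=0$, so the question is whether
anything is lost.

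\begin{prb}[Wood, Hivert--Thi\'ery, Bergeron et al.]
Are the deformed coinvariants isomorphic to the classical ones, as graded
representations?
\end{prb}

We show that the answer depends on the group. Call $\ka\in\C$
{\em admissible} if it is not of the form $-a/b$ with integers
$1\le a\le n$ and $b\ge1$. This includes Wood's value $\ka=1$ and all
transcendental values.
\begin{itemize}
\item For $S_n$ in two sets of variables the answer is yes, for every
admissible $\ka$ (Theorem~\ref{diag}).
\item For $B_n$ in one set of variables, and more generally for $G(m,p,n)$,
the answer is yes for every admissible $\ka$. Moreover, the flag descent
monomials form a basis, and the joint distribution of $(\fd,\fm)$ keeps its
algebraic meaning (Theorem~\ref{basis} and its corollaries).
\item For $B_{10}$ in two sets of variables the answer is no, for all but
finitely many $\ka$ (Theorem~\ref{counter}).
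\end{itemize}

The first and third statements are the main results. Regarding the second,
Feigin and Fuchs \cite{FF} computed the homology of vector fields on the line
with coefficients in non-resonant tensor products of density modules. The
papers cited above treat the one-set conjecture as open, but its dimension
count appears to be recoverable from \cite{FF}. In one set of variables we
therefore claim only the short proof and the descent basis as new. We do not
settle the case of $S_n$ in three or more sets of variables, and we do not
determine which inadmissible values of $\ka$ are really exceptional.

Section 2 fixes notation and quotes the results we need. In Section 3 we
construct a complex whose terms do not depend on $\ka$, and give a criterion
for it to resolve the deformed coinvariants. Section 4 applies the criterion.
Section 5 contains the counterexample, which can be checked by hand.

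\section{Notation and Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $[r]_q=1+q+\dots+q^{r-1}$. Let $A$ be the
polynomial ring over $\C$ in $\ell$ variables, and let $E$ be its Euler operator,
which multiplies a homogeneous polynomial by its degree. Let
$\cP=A^{\otimes n}$ be the polynomial ring in $\ell$ sets of $n$ variables.
For $a\in A$ we denote by $a_i$ the copy of $a$ in the $i$-th factor, and
similarly $E_i$. We put
\[ D_i=1+\ka E_i . \]

The wreath product $W=C_m\wr S_n$ acts on $\cP$: the group $S_n$ permutes the
factors, and the $i$-th copy of $C_m$ multiplies the variables of index $i$ by
an $m$-th root of unity. Thus $W=S_n$ for $m=1$ and $W=B_n$ for $m=2$. Let
$\fa\subset A$ be the span of the monomials whose degree is a positive multiple
of $m$. For $a\in\fa$ let $P_a=\sum_i a_iD_i$. The space of {\em deformed
coinvariants} is
\[ R^{(\ell)}_\ka(W)=\cP\Big/\sum_{a\in\fa}P_a\cP . \]
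It is a $W$-module, graded by the degree in each set of variables. The elements
of its graded dual are called {\em $\ka$-harmonics}. The power sums $\sum_i a_i$
generate the invariants of $W$, so $R^{(\ell)}_0(W)$ is the usual coinvariant
algebra.

A {\em letter} is a pair $(i,c)$ consisting of an index $i\in[n]$ and a color
$0\le c<m$. Fix a linear order on the letters in which those of higher color
are smaller. For $m=2$ we write $(i,0)$ and $(i,1)$ as $i$ and $-i$, and take
the order of the integers. An element $\pi\in W$ is a word
$\pi(1)\cdots\pi(n)$ in which every index occurs once. Let $|\pi(k)|$ and
$\col_k$ be the index and the color of $\pi(k)$, and put
\[ f_k(\pi)=m\cdot|\{j\ge k:\ \pi(j)>\pi(j+1)\}|+\col_k . \]
The {\em flag descent number}, the {\em flag major index} and the
{\em flag descent monomial} of $\pi$ are
\[ \fd(\pi)=f_1(\pi),\qquad \fm(\pi)=\sum_k f_k(\pi),\qquad
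b_\pi=\prod_k x_{|\pi(k)|}^{f_k(\pi)} . \]
For example, $\pi=[2,-3,1]\in B_3$ has $b_\pi=x_2^2x_3$, $\fd(\pi)=2$ and
$\fm(\pi)=3$.

The first result we quote is from \cite{ABR}. The other two are due to Haiman
\cite{H1,H2}.

\begin{thm}\label{carlitz}
For $n\ge1$,
\[ \sum_{\pi\in B_n}t^{\fd(\pi)}q^{\fm(\pi)}
=(1-t)\prod_{i=1}^n(1-t^2q^{2i})\sum_{r\ge0}[r+1]_q^n\,t^r . \]
\end{thm}

\begin{thm}\label{polygraph}
Let $Z(N,s)\subset(\C^2)^N\times(\C^2)^s$ be the reduced variety on which each
of the last $s$ points equals one of the first $N$ points $(x_i,y_i)$. Its
coordinate ring is a free module over $\C[y_1,\dots,y_N]$.
\end{thm}

\begin{thm}\label{haiman}
The space $R_0^{(2)}(S_n)$ has dimension $(n+1)^{n-1}$. Its bigraded Frobenius
characteristic is $\nabla e_n$, where $\nabla$ is the Bergeron--Garsia operator.
\end{thm}

\section{The Deformed Koszul Complex}

In this section and the next, $\ka$ is admissible. The complex we use is, for
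$W=S_n$, $\ell=2$ and $\ka=0$, a variant of the resolution in \cite{H2}. Its
deformed differential is of the kind attached to Lie algebras of vector fields
by Rinehart \cite{Ri}; compare the logarithmic Spencer complex \cite{CM}.
This differential is not $\cP$-linear, so the usual acyclicity lemma does not
apply, and we replace it by a different argument.

\subsection{The Differential}

Let $\cP[\ep]$ be the exterior algebra over $\cP$ on $\ep_1,\dots,\ep_n$. The
$\ep_i$ have polynomial degree zero, and $W$ permutes them through $S_n$. Define
\[ \partial=\sum_{i=1}^n D_i\,\frac{\partial}{\partial\ep_i}. \]
The $D_i$ commute, so $\partial^2=0$.

Let $\mathcal G$ be the algebra, under componentwise operations, of all
$g=(g_1,\dots,g_n)$ such that $g_i$ is a polynomial in the variables of index
$i$. The operator $E$ acts on it componentwise. We regard $\fa$ as a subalgebra
of $\mathcal G$ through $a\mapsto(a_1,\dots,a_n)$. Subalgebras of $\mathcal G$
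are not required to contain $1$. Put $\ep(g)=\sum_i g_i\ep_i$. For a subalgebra
$\fg\subset\mathcal G$, let
\[ M(\fg)=\bigoplus_{s=0}^n M^s(\fg)\subset\cP[\ep] \]
be the algebra generated by $M^0(\fg)=\cP$ and the $\ep(g)$ with $g\in\fg$,
graded by the degree $s$ in the $\ep_i$. We abbreviate $M(\fa)$ to $M$.

\begin{lem}\label{stable}
If $E\fg\subset\fg$, then $\partial$ preserves $M(\fg)$. It also preserves
$M(\fg)[1/\gamma]$ for every nonzero $\gamma\in\cP$.
\end{lem}
\pf For $g\in\fg$ let $T_g$ be the operator $z\mapsto\sum_iD_i(g_iz)$ on
$\cP[\ep]$. It is the sum of multiplication by a polynomial and the derivation
$\ka\sum_ig_iE_i$. This derivation sends $\ep(h)$ to $\ka\,\ep(g\cdot Eh)$.
Hence $T_g$ preserves $M(\fg)$ and its localizations. The claim follows from
\[ \partial\big(f\,\ep(g^1)\cdots\ep(g^s)\big)
=\sum_{k=1}^s(-1)^{k-1}\,T_{g^k}\Big(f\prod_{l\ne k}\ep(g^l)\Big). \qquad\Box \]

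\begin{lem}\label{conj}
The operator $\Delta=D_1\cdots D_n$ induces an isomorphism of graded $W$-modules
$R_\ka^{(\ell)}(W)\cong\cP/\partial M^1$.
\end{lem}
\pf Since $\ka$ is admissible, $\Delta$ multiplies every monomial by a nonzero
scalar. Since $a_i$ commutes with $D_j$ for $j\ne i$, we have
$\Delta\,a_iD_i=D_ia_i\,\Delta$. Summing over $i$ gives
$\Delta P_af=\partial\big(\Delta(f)\,\ep(a)\big)$, and these elements span
$\partial M^1$. $\Box$

\medskip

For $B\subset[n]$ let $1_B\in\mathcal G$ be the indicator vector of $B$.

\begin{lem}\label{acyclic}
If $E\fg\subset\fg$ and $1_B\in\fg$ for some nonempty $B$, then the complex
$(M(\fg),\partial)$ has zero homology in all degrees.
\end{lem}
\pf Left multiplication by $\ep(1_B)$ preserves $M(\fg)$, and
\[ \partial\,\ep(1_B)+\ep(1_B)\,\partial=\sum_{i\in B}D_i . \]
The operator on the right is therefore a null-homotopic endomorphism of
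$M(\fg)$. Its eigenvalues have the form $|B|+\ka b$ with $b\ge0$ an integer, so
they are nonzero. It preserves the polynomial degree, and the homogeneous
components are finite dimensional. Hence it is invertible on $M(\fg)$. $\Box$

\subsection{Exactness}

\begin{thm}\label{exact}
Suppose there is a nonzero homogeneous $y\in\fa$ such that every $M^s$ is a
free module over $\C[y_1,\dots,y_n]$. Then
\[ 0\to M^n\to\dots\to M^1\to M^0\to R_\ka^{(\ell)}(W)\to0 \]
is exact for every admissible $\ka$. Consequently
$R_\ka^{(\ell)}(W)\cong R_0^{(\ell)}(W)$ as graded $W$-modules.
\end{thm}
\pf For nonempty $B\subset[n]$ let
\[ \gamma_B=\prod_{i\in B}\Big(y_i\prod_{j\notin B}(y_i-y_j)\Big). \]
The only common zero of the $\gamma_B$ in $\C^n$ is the origin, since at any
other point $\gamma_B\ne0$ for $B=\{i:y_i\ne0\}$. For a family $\cS$ of
nonempty subsets of $[n]$ put $\gamma_\cS=\prod_{B\in\cS}\gamma_B$. By
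Lemma~\ref{stable} we have a bounded double complex
\[ C^{p,s}=\bigoplus_{|\cS|=p}M^s[1/\gamma_\cS]\qquad(p\ge0), \]
whose differentials are the \v Cech differential and $\partial$. We give
$C^{p,s}$ the total degree $p-s$.

For fixed $s$, the complex $C^{\bullet,s}$ computes the local cohomology of
$M^s$ with respect to the ideal $(y_1,\dots,y_n)$. Since $M^s$ is free over
$\C[y_1,\dots,y_n]$, this is concentrated in $p=n$. Since also $s\le n$,
\begin{equation}\label{neg}
H^k(\mathrm{Tot}\,C)=0\qquad\mbox{for }k<0 .
\end{equation}

Next we find a subcomplex of $C$ without denominators. The polynomials
$Y\prod_{j\notin B}(Y-y_j)$ and $\prod_{i\in B}(Y-y_i)$ have resultant
$\pm\gamma_B$. So there is a polynomial in $Y$, with coefficients in
$\cP[1/\gamma_B]$, that is divisible by the first and congruent to $1$ modulo
the second. It has no constant term, and its value at $y_i$ is $1$ for $i\in B$
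and $0$ for $i\notin B$. Since all positive powers of $y$ lie in $\fa$, this
shows that $\ep(1_B)\in M^1[1/\gamma_B]$.

Let $\fg_\cS\subset\mathcal G$ be the subalgebra generated by $\fa$ and the
$1_B$ with $B\in\cS$. It is stable under $E$. The module $M^1[1/\gamma_\cS]$,
viewed as a set of $n$-tuples, is closed under componentwise multiplication.
Hence $M(\fg_\cS)\subset M[1/\gamma_\cS]$, and
\[ N^{p,s}=\bigoplus_{|\cS|=p}M^s(\fg_\cS) \]
is a double subcomplex of $C$.

Both $N$ and $C$ have $M$ as their column $p=0$, and this column is a quotient
of the total complex. By Lemma~\ref{acyclic} every other column of $N$ has zero
homology. Therefore the composite
\[ \mathrm{Tot}\,N\longrightarrow\mathrm{Tot}\,C\longrightarrow M \]
is an isomorphism on homology. By (\ref{neg}) it is also zero on homology in
negative total degree. Hence $(M,\partial)$ is exact at $M^s$ for all $s>0$,
and Lemma~\ref{conj} gives the exact sequence.

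The graded character of $R_\ka^{(\ell)}(W)$ is thus the alternating sum of the
graded characters of the $M^s$, and these do not depend on $\ka$. $\Box$

\section{Two Cases of Rigidity}

We now verify the hypothesis of Theorem~\ref{exact} for every $W$ when
$\ell=1$, and for $W=S_n$ when $\ell=2$.

\subsection{The Flag Descent Basis}

Let $A=\C[x]$. Let $F_r$ be the image in $R^{(1)}_\ka(W)$ of the span of the
monomials whose exponents are all at most $r$, and put $F_{-1}=0$.

\begin{thm}\label{basis}
Let $\ka$ be admissible. Then $R^{(1)}_\ka(W)\cong R^{(1)}_0(W)$ as graded
$W$-modules. The monomials $b_\pi$, $\pi\in W$, form a basis of
$R^{(1)}_\ka(W)$, and those with $\fd(\pi)\le r$ form a basis of $F_r$.
\end{thm}
\pf Take $y=x^m$. Each $y_i$ is a root of $\prod_j(Y-y_j)$, so $M^1$ is
generated over $\cP$ by $\ep(y),\dots,\ep(y^n)$. These elements are linearly
independent, by the Vandermonde determinant. Hence every $M^s$ is free over
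$\cP$, and so over $\C[y_1,\dots,y_n]$. Theorem~\ref{exact} gives the first
claim. In particular the dimension is $|W|$.

It remains to show that the $b_\pi$ with $\fd(\pi)\le r$ span $F_r$. The
operator $\Delta$ only rescales monomials, so we may work in
$\cP/\partial M^1$. We adapt the straightening procedure of \cite{GS,ABR2}.
With $e_k$ the elementary symmetric polynomials, put
\[ z_k=\sum_{j=1}^k(-1)^{j-1}e_{k-j}(y_1,\dots,y_n)\,\ep(y^j)
=\sum_{|T|=k}\Big(\prod_{i\in T}y_i\Big)\ep(1_T)\ \in M^1 . \]
For every exponent vector $\beta$ we obtain the relation
\begin{equation}\label{rel}
\partial(x^\beta z_k)=\sum_{|T|=k}\Big(k+\ka\sum_{i\in T}(\beta_i+m)\Big)\,
x^{\beta+m1_T},
\end{equation}
all of whose coefficients are nonzero.

Given an exponent vector $\alpha$, let $\pi_\alpha$ list the letters
$(i,\alpha_i\bmod m)$ by decreasing $\alpha_i$, with ties listed in increasing
order. Equivalently, it lists them by decreasing
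\[ \tau_i(\alpha)=\alpha_i-\frac{\rho_i}{mn+1}, \]
where $\rho_i\in[mn]$ is the position of $(i,\alpha_i\bmod m)$ in the order on
letters. Among the integers congruent to $\col_k-\col_{k+1}$ modulo $m$, the
difference $f_k(\pi)-f_{k+1}(\pi)$ is the least positive one if $k$ is a descent
of $\pi$, and the least nonnegative one otherwise. Therefore $\pi_\alpha=\pi$
if and only if
\[ \alpha_{|\pi(k)|}=f_k(\pi)+m\mu_k\qquad(k\in[n]) \]
for some integers $\mu_1\ge\dots\ge\mu_n\ge\mu_{n+1}=0$.

Let $\pi=\pi_\alpha$ and suppose $x^\alpha\ne b_\pi$. Choose $k$ with
$\mu_k>\mu_{k+1}$, and put $S=\{|\pi(1)|,\dots,|\pi(k)|\}$ and
$\beta=\alpha-m1_S$. Then $\pi_\beta=\pi$, so $S$ indexes the $k$ largest of the
distinct numbers $\tau_i(\beta)$. For $\Phi=\sum_i\tau_i^2$ and $|T|=k$ we have
\[ \Phi(\beta+m1_T)=\Phi(\beta)+2m\sum_{i\in T}\tau_i(\beta)+km^2, \]
and this is maximal only at $T=S$. So (\ref{rel}) expresses $x^\alpha$ through
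monomials of the same degree with smaller $\Phi$. None of their exponents
exceeds the largest exponent of $x^\alpha$. The largest exponent of $b_\pi$ is
$\fd(\pi)$, so induction on $\Phi$ completes the proof. $\Box$

\medskip

Together with Theorem~\ref{carlitz}, this shows that the flag version of
Carlitz's identity describes the whole deformed family.

\begin{cor}
For $W=B_n$ and every admissible $\ka$,
\begin{align*}
\sum_{r\ge0}t^r\,\mathrm{Hilb}(F_r/F_{r-1};q)
&=\sum_{\pi\in B_n}t^{\fd(\pi)}q^{\fm(\pi)}\\
&=(1-t)\prod_{i=1}^n(1-t^2q^{2i})\sum_{r\ge0}[r+1]_q^n\,t^r .
\end{align*}
\end{cor}

For $p$ dividing $m$, the subgroup $G(m,p,n)\subset W$ has the additional
invariant $(x_1\cdots x_n)^{m/p}$. Its deformed coinvariants are the quotient of
$R^{(1)}_\ka(W)$ by the image of the multiples of this monomial. The case
$m=p=2$ is the Weyl group of type $D$.

\begin{cor}
For admissible $\ka$, the deformed coinvariants of $G(m,p,n)$ have the basis
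$\{b_\pi: f_n(\pi)<m/p\}$, and their graded character does not depend on $\ka$.
\end{cor}
\pf Apply the straightening step to a monomial whose exponents are all at least
$m/p$. If $k<n$, the other monomials in (\ref{rel}) have the same property. If
$k=n$, there are no other monomials. So the image of the multiples of
$(x_1\cdots x_n)^{m/p}$ is spanned by the $b_\pi$ with $f_n(\pi)\ge m/p$. This
gives the basis. In each degree the multiplicities of the irreducible
representations are upper semicontinuous in $\ka$, while the total dimension is
constant. Hence they are constant on the set of admissible values, which is
connected. $\Box$

\subsection{Diagonal Coinvariants of the Symmetric Group}

We can now prove the conjecture of \cite{BGW}.

\begin{thm}\label{diag}
Let $\ka$ be admissible. Then $R^{(2)}_\ka(S_n)\cong R^{(2)}_0(S_n)$ as
bigraded $S_n$-modules. In particular, $R^{(2)}_\ka(S_n)$ has dimension
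$(n+1)^{n-1}$ and Frobenius characteristic $\nabla e_n$.
\end{thm}
\pf Here $A=\C[x,y]$ and $\fa=(x,y)$. By Theorems~\ref{exact} and~\ref{haiman}
it suffices to show that $M^s$ is free over $\C[y_1,\dots,y_n]$. We use the
fact that a graded direct summand of a free, nonnegatively graded module over
a polynomial ring is free.

Number the first $n+1$ points of $Z(n+1,s)$ by $0,1,\dots,n$, and let $Z_0$ be
the subvariety on which point $0$ is the origin. Translation gives
$Z(n+1,s)\cong\C^2\times Z_0$, and the coordinate $y_i$ on $Z_0$ corresponds to
$y_i-y_0$. So Theorem~\ref{polygraph} implies that $\C[Z_0]$ is free over
$\C[y_1,\dots,y_n]$.

The components of $Z_0$ are indexed by the maps $\phi:[s]\to\{0,\dots,n\}$, and
$\C[Z_0]$ is the image of the $\cP$-linear map
\[ \cP\otimes A^{\otimes s}\longrightarrow\bigoplus_\phi\cP,\qquad
a^1\otimes\dots\otimes a^s\longmapsto
\big(a^1_{\phi(1)}\cdots a^s_{\phi(s)}\big)_\phi, \]
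where $a_0$ means the constant term of $a$. Moving the $k$-th of the last $s$
points to the origin maps $Z_0$ into itself. This defines commuting
$\cP$-linear idempotents $\sigma_1,\dots,\sigma_s$ on $\C[Z_0]$. The image of
$\prod_k(1-\sigma_k)$ is the image of $\cP\otimes\fa^{\otimes s}$, which is
therefore a direct summand. So is its antisymmetric part under permutations of
the last $s$ points.

This antisymmetric part is spanned over $\cP$ by the families
$\big(\det(a^k_{\phi(l)})_{k,l}\big)_\phi$ with $a^1,\dots,a^s\in\fa$. Its
elements vanish unless $\phi$ is an injection into $[n]$, and are determined by
their values on increasing $\phi$. For increasing $\phi$ the determinant is the
coefficient of $\ep_{\phi(1)}\cdots\ep_{\phi(s)}$ in $\ep(a^1)\cdots\ep(a^s)$.
Hence this summand is isomorphic to $M^s$. $\Box$

\section{Diagonal Coinvariants of the Hyperoctahedral Group}

The diagonal coinvariants of $B_n$ have a quotient of dimension $(2n+1)^n$
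\cite{Go}, but they are larger than this for $n\ge4$ \cite{AG}. We show that
they differ from those of $S_n$ in a second way, contrary to the conjecture
of \cite{BBT}.

\begin{thm}\label{counter}
For all but finitely many $\ka$, the component of total degree $19$ of
$R^{(2)}_\ka(B_{10})$ has smaller dimension than that of $R^{(2)}_0(B_{10})$.
\end{thm}

We first find a condition satisfied by every classical harmonic of a certain
type that deforms. We then construct one that violates it.

\subsection{Harmonics as Functions of Two Series}

Let $A^+$ and $A^-$ be the even and odd parts of $A=\C[x,y]$ with respect to
total degree. The space $(A^-)^{\otimes9}\otimes A^+$ is a weight space of
$C_2^{10}$ in $\cP$, and the operators $P_a$ preserve every such weight space.
A homogeneous $S_9$-invariant functional $h$ on it is the same thing as a
polynomial
\[ F(v,u)=h(v^{\otimes9}\otimes u) \]
in the coefficients of an odd power series $v=\sum v_{ij}x^iy^j$ and an even
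power series $u=\sum u_{ij}x^iy^j$, of degree $9$ in $v$ and $1$ in $u$. We give
$v_{ij}$ and $u_{ij}$ the bidegree $(i,j)$.

Write $D=1+\ka E$. The functional $h$ is $\ka$-harmonic if and only if $F$ is
invariant under
\begin{equation}\label{gauge}
(v,u)\longmapsto(e^{aD}v,\ e^{aD}u)
\end{equation}
for all even series $a$ without constant term. For $\ka=0$ this says that $F$
is unchanged when $v$ and $u$ are multiplied by the same even series with
constant term $1$.

The group $GL_2$ acts by linear substitutions in $x,y$ and preserves the
$\ka$-harmonics. Let $V$ be the space of all polynomials $F$ as above, harmonic
or not, that have bidegree $(7,12)$ and are invariant under the substitutions
$y\mapsto y+\lambda x$. A nonzero $F\in V$ generates an irreducible
$GL_2$-module, with bidegrees $(7,12),(8,11),\dots,(12,7)$. Let
$\cH_\ka\subset V$ be the subspace of $\ka$-harmonics.

\subsection{An Obstruction}

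Put $\xi=x+y$. By the Weierstrass preparation theorem,
\begin{equation}\label{weier}
y-\xi^3=U\bar v,\qquad \bar v=y-\bar c(x),\qquad
\bar c(x)=x^3+3x^5+12x^7+\cdots,
\end{equation}
where $U$ is an even series with constant term $1$.

\begin{lem}\label{obstruction}
Let $F,F'\in V$, and suppose that $F+\ka F'$ is $\ka$-harmonic over the ring
$\C[\ka]/(\ka^2)$. Then $F(\bar v,\,-\xi\bar v\log U)=0$.
\end{lem}
\pf Let $F_\ka=F+\ka F'$ and $v=y-\xi^3$. We evaluate $F_\ka(v,\xi v)$ in two
ways.

First, it equals $G(y-x^3,\,x(y-x^3))$, where $G$ is a $GL_2$-translate of
$F_\ka$. Give $x$ and $y$ the weights $1$ and $3$. The two arguments are
homogeneous of weights $3$ and $4$, so only the part of $G$ of weight
$9\cdot3+4=31$ contributes. But every component of $G$ has weight at least
$12+3\cdot7=33$. Hence
\begin{equation}\label{zero}
F_\ka(v,\xi v)=0 .
\end{equation}

Second, apply (\ref{gauge}) with $a=-\log U$. Then $e^{aD}v=\bar v+\ka v'$,
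where $v'$ is odd and has no linear term. Since $[aD,\xi]=\ka a\xi$ and
$\ka^2=0$,
\[ e^{aD}(\xi v)=\xi(\bar v+\ka v')+\ka\,a\xi\bar v . \]
Weierstrass division gives $v'=-a'\bar v+r(x)$, where $a'$ is even and has no
constant term. Apply (\ref{gauge}) again, with $\ka a'$ in place of $a$. This
multiplies both series by $1+\ka a'$. With $\tilde v=\bar v+\ka r(x)$ we obtain
\[ F_\ka(v,\xi v)=F_\ka(\tilde v,\xi\tilde v)+\ka\,F(\bar v,a\xi\bar v). \]
Now $\tilde v$ and $\xi\tilde v$ have degrees $1$ and $2$ in $y$, while $F_\ka$
has $y$-degree $12>9\cdot1+2$. So $F_\ka(\tilde v,\xi\tilde v)=0$, and the lemma
follows from (\ref{zero}). $\Box$

\subsection{A Harmonic That Does Not Deform}

Let $(v,u)$ be a pair with $\beta=v_{01}\ne0$. Apply the unique substitution
$y\mapsto y+\lambda x$ that makes $v_{10}=0$. Then $v$ vanishes on a unique
formal curve
\[ y=c(x)=c_3x^3+c_5x^5+c_7x^7+\cdots . \]
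Moreover, $v=\beta y+\cdots$ is invertible in the ring $L$ of series, bounded
below in degree, whose homogeneous components lie in $\C[x,y,y^{-1}]$. Write
\[ \beta u/v=\varphi=\sum_{i,j}\varphi_{i,j}\,x^iy^j\ \in L \]
and define
\begin{equation}\label{defF}
F=\beta^9\Big(\frac5{429}\,\varphi_{7,2}-\frac25\,c_3\varphi_{4,3}
+c_5\varphi_{2,3}+7c_3^2\varphi_{1,4}-4c_7\varphi_{0,3}\Big).
\end{equation}

\begin{pro}\label{harm}
The function $F$ is a polynomial, and $F\in\cH_0$.
\end{pro}
\pf By construction $F$ is a polynomial in $\beta^{-1}$ and the coefficients of
$v$ and $u$, of degree $9$ in $v$ and $1$ in $u$. It is invariant under
$y\mapsto y+\lambda x$ and under (\ref{gauge}) with $\ka=0$. The bidegrees of
$c_k$ and $\varphi_{i,j}$ are $(k,-1)$ and $(i,j+1)$, so $F$ has bidegree
$(7,12)$. It remains to show that $F$ has no pole along $\beta=0$.

Let $\delta$ be the derivation induced by the substitutions $x\mapsto x+\eta y$.
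We have $\delta\beta=v_{10}$, so $\delta$ strictly increases the order of any
pole along $\beta=0$. It therefore suffices to prove that $\delta^6F=0$.

Since $F$ is a highest weight vector of weight $12-7=5$ for $sl_2$, the function
$\delta^6F$ is again invariant under $y\mapsto y+\lambda x$. It is also
homogeneous in $v$ and invariant under (\ref{gauge}) with $\ka=0$. So it is
enough to evaluate it on pairs with $v=y-c(x)$. On such pairs
$x\mapsto x+\eta y$ preserves $v_{10}=0$, $\beta=1$ and $c_3$, and acts by
\[ c_5\mapsto c_5+3\eta c_3^2,\qquad
c_7\mapsto c_7+8\eta c_3c_5+12\eta^2c_3^3, \]
\[ \varphi_{i,j}\mapsto\sum_{r\ge0}\binom{i+r}{r}\eta^r\varphi_{i+r,j-r}. \]
Taking the coefficient of $\eta^6$ in (\ref{defF}) gives
\begin{align}
\frac{\delta^6F}{6!}={}&20\,\varphi_{13,-4}-84\,c_3\varphi_{10,-3}
+28\,c_5\varphi_{8,-3}+112\,c_3^2\varphi_{7,-2}\nonumber\\
&-4\,c_7\varphi_{6,-3}-32\,c_3c_5\varphi_{5,-2}-48\,c_3^3\varphi_{4,-1}.
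\label{six}
\end{align}
The function $\delta^6F$ has bidegree $(13,6)$. So, written in terms of the
$c_k$ and $u_{ij}$, the expression (\ref{six}) can contain a monomial
$c_{k_1}\cdots c_{k_l}u_{ij}$ only if $k_1+\dots+k_l+i=13$ and $9-l+j=6$. There
are five such monomials. For $u=x^b$ we have
$\varphi=\sum_{r\ge0}x^bc(x)^ry^{-r-1}$, and the cases $b=4,2,0$ give the
coefficients of four of them:
\[
\begin{array}{lrcl}
c_3^3\,u_{40}: & 20-84+112-48&=&0,\\[2pt]
c_3^2c_5\,u_{20}: & 3\cdot20-2\cdot84+28+112-32&=&0,\\[2pt]
c_3^2c_7\,u_{00}: & 3\cdot20-2\cdot84+112-4&=&0,\\[2pt]
c_3c_5^2\,u_{00}: & 3\cdot20-84+2\cdot28-32&=&0.
\end{array}
\]
The fifth is $c_3^4u_{11}$. For $u=xv$ we have $u_{11}=1$ and $\varphi=x$, so
that (\ref{six}) vanishes. Hence the fifth coefficient is zero as well. $\Box$

\medskip

\noindent{\bf Proof of Theorem~\ref{counter}.}
We evaluate (\ref{defF}) at $(\bar v,-\xi\bar v\log U)$. By (\ref{weier}) we have
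$\beta=1$, $(c_3,c_5,c_7)=(1,3,12)$, and
\[ \varphi=-\xi\log U
=\sum_{r\ge1}\frac{\xi^{3r+1}}{r\,y^r}-\xi\sum_{r\ge1}\frac{\bar c(x)^r}{r\,y^r}. \]
The second term contains no positive power of $y$. Hence
\[ \varphi_{7,2}=429,\quad\varphi_{4,3}=70,\quad\varphi_{2,3}=\frac{21}2,\quad
\varphi_{1,4}=\frac72,\quad\varphi_{0,3}=1, \]
and
\[ F(\bar v,-\xi\bar v\log U)=5-28+\frac{63}2+\frac{49}2-48=-15 . \]
By Lemma~\ref{obstruction}, the element $F\in\cH_0$ of Proposition~\ref{harm}
has no deformation to first order in $\ka$.

The space $\cH_\ka$ is the kernel of a matrix whose entries are polynomials in
$\ka$. If the rank of this matrix at $\ka=0$ were equal to its generic rank,
every element of $\cH_0$ would deform. Hence $\dim\cH_\ka<\dim\cH_0$ for all but
finitely many $\ka$.

Finally, decompose the $\ka$-harmonics of degree $19$ under the reductive group
$(C_2^{10}\rtimes S_9)\times GL_2$, whose action on $\cP$ does not depend on
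$\ka$. For all but finitely many $\ka$, each multiplicity is at most its value
at $\ka=0$. One of these multiplicities is $\dim\cH_\ka$, so the total dimension
is strictly smaller. $\Box$

\end{document}
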